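\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\spn}{Span}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[A Short Proof of Mordell--Weil in High Dimension]{
A Short Proof of the Mordell--Weil Theorem for Cubic Hypersurfaces
of High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubic hypersurfaces, secant and tangent constructions, Hessian}
\subjclass[2020]{Primary 14G05, Secondary 11D72, 14J70}

\begin{abstract}
Papanikolopoulos and Siksek proved that on a smooth cubic hypersurface
over $\Q$ of dimension $n \ge 48$, one rational point generates all the
others by secants and tangents. We give a short proof, valid for
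$n \ge 36$. It needs neither Skinner's weak approximation theorem nor the
work of Browning, Dietmann and Heath-Brown on a cubic and a quadric.
The only arithmetic inputs are Meyer's theorem on quadratic forms in five
variables and Davenport's theorem on cubic forms in sixteen.
\end{abstract}
\maketitle

\section{Introduction}

Let $X \subset \PP^{n+1}$ be a smooth cubic hypersurface defined over $\Q$.
Given $A \in X(\Q)$, denote by $\spn(A)$ the smallest subset of $X(\Q)$
that contains $A$ and has the following property: if $\ell \not\subset X$
is a $\Q$-line with $\ell \cdot X=P+Q+R$, and $P$, $Q$ belong to the
subset, then so does $R$. Manin's Mordell--Weil problem \cite{Manin} is to
decide whether finitely many points generate $X(\Q)$ in this way.
Papanikolopoulos and Siksek \cite{PS} showed that one point is enough when
$n \ge 48$. The purpose of this note is to give a simpler proof of their
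theorem, which we obtain in a slightly larger range.

\begin{thm}\label{thm:main}
If $X/\Q$ is a smooth cubic hypersurface of dimension $n \ge 36$, then
$X(\Q)=\spn(A)$ for some $A \in X(\Q)$.
\end{thm}

The proof in \cite{PS} rests on Skinner's weak approximation theorem
\cite{Skinner}, and on a theorem of Browning, Dietmann and Heath-Brown
\cite{BDH} about intersections of a cubic and a quadric. The latter
requires a smooth real point, which is supplied by a study of the second
fundamental form, a smoothness criterion and a Newton--Raphson argument.
Brandes and Dietmann \cite[Appendix]{BD} reached $n \ge 29$ by running the
same argument with another theorem from \cite{BDH}. We use none of these
tools. Since Theorem~\ref{thm:main} asserts in particular that
$X(\Q) \ne \emptyset$, some theorem on zeros of a single cubic form is
unavoidable, and this is all that we take from the circle method.

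The number $36$ arises as $2m+4$, where $m$ is any integer such that all
rational cubic forms in $m$ variables have a non-trivial rational zero.
We use Davenport's value $m=16$. Heath-Brown's value $m=14$ \cite{HB14}
gives $n \ge 32$, and the value $m=10$ announced in the recent preprint
\cite{BBGW} gives $n \ge 24$, with no change to the proof.

\subsection{Notation}
From now on $m=16$ and $n \ge 2m+4$. Let $F$ be a rational cubic form
defining $X$, and let $\Phi$ be the symmetric trilinear form with
$F(x)=\Phi(x,x,x)$. We use the same letter for a point and for a vector
representing it, chosen rational or real when the point is, and we treat
linear subspaces likewise. Put
\[
q_P(x)=\Phi(P,x,x).
\]
This quadratic form depends linearly on the vector $P$, and its matrix is
one sixth of the Hessian of $F$ at $P$. For $P \in X$, the tangent plane
$T_PX$ has equation $\Phi(P,P,x)=0$, and we set $X_P=X \cap T_PX$.
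Thus, for $C$, $D \in X$,
\begin{equation}\label{eqn:polar}
D \in T_CX \quad \Longleftrightarrow \quad q_D(C)=0.
\end{equation}
We call $P \in X(\R)$ \emph{balanced} if $q_P$ has at least $m+2$ positive
and at least $m+2$ negative eigenvalues. This is an open condition, and it
does not depend on the representing vector. Topological terms refer to the
real topology unless the Zariski topology is named.

\subsection{An outline of the proof of Theorem~\ref{thm:main}}
As in \cite{PS}, we try to pass from $A$ to a rational point $D$ in two
tangent steps, through a rational point $C$ with $C \in X_A$ and
$D \in X_C$. By \eqref{eqn:polar}, we must solve $F=q_D=0$ in $T_AX$.
We attempt this only when $D$ is balanced. Then $q_D$ vanishes on a large
rational linear space by Meyer's theorem, and Davenport's theorem gives a
zero of $F$ in that space. Balanced points exist because $q_{-P}=-q_P$, so
that the signature is reversed along a path from $P$ to $-P$. We take this
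path inside a rational parametrization of $X$, which makes weak
approximation unnecessary. Finally, secants carry us from an open set of
balanced points to whole components of $X(\R)$.

Several of these ideas are borrowed. Solving a cubic on a linear space
inside a quadric is the method by which Wooley \cite{Wooley} finds rational
lines on cubic hypersurfaces. The reversal of signature, combined with
Lemma~\ref{lem:rank}, was used for that same problem by Brandes and
Dietmann \cite[Section 2]{BD}, who then appeal to \cite{Skinner} and
\cite{BDH}. The parametrization is the classical one from the proof of
unirationality, going back to Segre (see \cite{Manin}).
Lemma~\ref{lem:tangent} and its proof come from \cite[Section 5]{PS}, and
our last section is a condensed form of the secant argument in
\cite[Section 7]{PS}. We prove all these steps in full.

\section{Two Results from Number Theory}

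For the following theorems see \cite[Chapter IV, Section 3.2]{Serre} and
\cite{Davenport} respectively.

\begin{thm}[Meyer]\label{thm:Meyer}
A non-degenerate indefinite quadratic form over $\Q$ in at least $5$
variables has a non-trivial rational zero.
\end{thm}

\begin{thm}[Davenport]\label{thm:Davenport}
Every cubic form over $\Q$ in at least $m=16$ variables has a non-trivial
rational zero.
\end{thm}

\begin{lem}\label{lem:pair}
Let $q$ and $c$ be a quadratic and a cubic form over $\Q$ in at least
$2m+3$ variables. If $q$ has at least $m$ eigenvalues of each sign, then
$q$ and $c$ have a common non-trivial rational zero.
\end{lem}
\begin{proof}
We claim that a rational quadratic form in at least $2j+3$ variables, with
at least $j$ eigenvalues of each sign, vanishes on a rational vector space
of dimension $j$. This is trivial for $j=0$. For $j \ge 1$ the form has a
rational zero $v \ne 0$, either in its radical or by
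Theorem~\ref{thm:Meyer}. The form induced on $v^\perp/\Q v$ has at least
$2j+1$ variables and at least $j-1$ eigenvalues of each sign. By induction
it vanishes on a subspace of dimension $j-1$, and the preimage of this
subspace in $v^\perp$ proves the claim. Now take $j=m$, and apply
Theorem~\ref{thm:Davenport} to the restriction of $c$.
\end{proof}

\section{Some Elementary Geometry}

Everything in this section is standard.

\subsection{Tangent planes and Eckardt points}
A point $P \in X$ is an \emph{Eckardt point} if $q_P$ vanishes identically
on $T_PX$.

\begin{lem}\label{lem:gauss}
\begin{enumerate}
\item[(i)] A hyperplane is tangent to $X$ at only finitely many points.
\item[(ii)] For $P \in X$, the restriction of $F$ to $T_PX$ is absolutely
irreducible. In particular $X_P$ is irreducible and spans $T_PX$.
\item[(iii)] There are only finitely many Eckardt points.
\item[(iv)] There is a non-Eckardt point in $X(\Q)$.
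\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that $x_0=0$, say, is tangent to $X$ along a projective curve.
On this curve $\partial F/\partial x_i=0$ for $i \ne 0$, and
$\partial F/\partial x_0$ must vanish at some point of it. That point is
singular on $X$, a contradiction.

(ii) If the restriction factors as $gh$, then $T_PX$ is tangent to $X$
along the locus $g=h=0$. This has dimension at least $n-2$, contrary to (i).

(iii) The Eckardt points form a Zariski closed set. If it is infinite, it
contains a non-constant holomorphic arc $P(t)$. Consider the linear form
$\lambda_t=\Phi(P,P,\cdot)$, whose kernel is $T_PX$. Differentiating
$F(P)=0$ gives $P' \in T_PX$. The bilinear form $\Phi(P,\cdot,\cdot)$ is
zero on $T_PX$, so $\lambda_t'=2\Phi(P,P',\cdot)$ vanishes on $T_PX$ and is
a multiple of $\lambda_t$. Hence $T_{P(t)}X$ is constant, contrary to (i).

(iv) Apply Theorem~\ref{thm:Davenport} in a rational hyperplane that misses
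the Eckardt points.
\end{proof}

\subsection{Formulae for secants and tangents}
For $P \in X$ and any vector $y$ we have
\begin{equation}\label{eqn:expand}
F(sP+ty)=3s^2t\,\Phi(P,P,y)+3st^2 q_P(y)+t^3F(y).
\end{equation}
If $R \in X \setminus T_PX$, then the line $\ell$ through $P$ and $R$ is
therefore not contained in $X$, and $\ell \cdot X=P+R+\iota_P(R)$, where
\begin{equation}\label{eqn:iota}
\iota_P(R)=q_P(R)\,P-\Phi(P,P,R)\,R.
\end{equation}
The point $\iota_P(R)$ again lies outside $T_PX$, so $\iota_P$ is an
involution of the variety $X \setminus T_PX$. For the tangent construction,
put
\[
\tau(P,y)=F(y)\,P-3q_P(y)\,y \quad (y \in T_PX), \qquad
X_P^\circ=\{R \in X_P \; : \; q_P(R) \ne 0\}.
\]
Note that $F(\tau(P,y))=0$ by \eqref{eqn:expand}.

\begin{lem}\label{lem:param}
Let $P \in X$ be non-Eckardt. Then $\tau(P,\cdot)$ maps
$\{y \in T_PX : q_P(y) \ne 0\}$ onto $X_P^\circ$, which is Zariski dense in
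$X_P$. If moreover $P$ is rational, then $X_P^\circ(\Q)$ is Zariski dense
in $X_P$ and is contained in $\spn(P)$.
\end{lem}
\begin{proof}
We have $q_P(\tau(P,y))=9q_P(y)^3$, and $\tau(P,R)=-3q_P(R)\,R$ for
$R \in X_P$. So the image is $X_P^\circ$, which is thus non-empty. Both
density statements now follow from the irreducibility of $X_P$. For
$R \in X_P^\circ$, the line through $P$ and $R$ cuts $X$ in $2P+R$ by
\eqref{eqn:expand}, and this gives the last assertion.
\end{proof}

\subsection{The rank of the Hessian}
The next bound appears in \cite[Lemma 2]{HB10}.

\begin{lem}\label{lem:rank}
The locus $Z_r=\{P \in \PP^{n+1} : \rank q_P \le r\}$ has dimension at most
$r-1$.
\end{lem}
\begin{proof}
The pairs $(x,y) \in \C^{n+2} \times \C^{n+2}$ with $\Phi(x,y,\cdot)=0$
form a cone. As $X$ is smooth, this cone meets the diagonal only at the
origin, so it has dimension at most $n+2$. Its fibre over $x$ has dimension
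$n+2-\rank q_x$. Hence the affine cone over $Z_r$ has dimension at most $r$.
\end{proof}

\subsection{Real components}

\begin{lem}\label{lem:odd}
Some connected component $K$ of $X(\R)$ meets every real line.
\end{lem}
\begin{proof}
Each component is a compact smooth hypersurface in $\PP^{n+1}(\R)$. Its
intersection number modulo $2$ with a real line does not depend on the
line, since all lines are homotopic. A general real line meets $X(\R)$
transversally in one or three points, so this number is odd for some
component.
\end{proof}

\section{Mordell--Weil Generation: Balanced Points}

\begin{prop}\label{prop:reach}
If $A \in X(\Q)$ is non-Eckardt, then $\spn(A)$ contains every balanced
point of $X(\Q)$.
\end{prop}

The two tangent lines that we construct might lie in $X$. The following
lemma shows that this does no harm.

\begin{lem}\label{lem:tangent}
Suppose that $P \in X(\Q)$ is non-Eckardt, that $Q \in X_P(\Q)$, and that
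$T_QX \ne T_PX$. Then $Q$ belongs to $\spn(P)$.
\end{lem}
\begin{proof}
Since $Q \in T_PX$, the involution $\iota_Q$ preserves
$X_P \setminus T_QX$, which is non-empty and irreducible by
Lemma~\ref{lem:gauss}(ii). So $\cV=X_P^\circ \setminus T_QX$ and
$\iota_Q(\cV)$ are dense Zariski open subsets of $X_P$. By
Lemma~\ref{lem:param} they share a rational point $R$, and both $R$ and
$\iota_Q(R)$ lie in $\spn(P)$. The line through $Q$ and $R$ cuts $X$ in
$R+\iota_Q(R)+Q$, so $Q \in \spn(P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
Let $D \in X(\Q)$ be balanced. Let $E$ consist of the Eckardt points
together with the points whose tangent plane is $T_AX$ or $T_DX$. By
Lemma~\ref{lem:gauss} the set $E$ is finite, so some rational hyperplane
$H$ misses it. As $A \in E$, the space $H \cap T_AX$ has codimension two.
The restriction of $q_D$ to it is thus a form in $n \ge 2m+3$ variables
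with at least $m$ eigenvalues of each sign. Lemma~\ref{lem:pair} gives a
rational point $C \in H \cap T_AX$ with $F(C)=q_D(C)=0$. Then $C \in X_A$,
and $D \in X_C$ by \eqref{eqn:polar}. Since $C \notin E$, two applications
of Lemma~\ref{lem:tangent} give $C \in \spn(A)$ and
$D \in \spn(C) \subseteq \spn(A)$.
\end{proof}

\section{An Open Set of Balanced Points}

\begin{prop}\label{prop:open}
There is a non-empty open $U \subseteq X(\R)$, consisting of balanced
points, such that $U \cap X(\Q)$ is dense in $U$.
\end{prop}
\begin{proof}
Let $Z=Z_{2m+2}$, so that $\dim Z \le 2m+1 \le n-3$ by
Lemma~\ref{lem:rank}. Fix a non-Eckardt $A \in X(\Q)$. As $\dim X_A=n-1$,
Lemmas~\ref{lem:gauss}(iii) and~\ref{lem:param} allow us to choose a
non-Eckardt $B \in X_A^\circ(\Q)$ outside $Z$.

We first find a balanced point of the form $\tau(B,w)$. Consider the
Zariski closed subset
\[
N=\{w \in T_BX \; : \; \rank q_{\tau(B,w)} \le 2m+2\}
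\]
of $T_BX \cong \PP^n$, and let $w \in N$. If $q_B(w) \ne 0$, then $w$ lies
on the line joining $B$ to the point $\tau(B,w)$ of $Z$. If $q_B(w)=0$,
then $\tau(B,w)=F(w)B$; since $B \notin Z$ this forces $F(w)=0$, and so
$w \in X_B \setminus X_B^\circ$. The join of $B$ with $Z$ and the set
$X_B \setminus X_B^\circ$ both have dimension at most $n-2$. Hence a
general real line in $T_BX$ misses $N$.

Let $\Gamma$ be the circle of unit vectors in $\R^{n+2}$ representing the
points of such a line. For $w \in \Gamma$ the form $q_{\tau(B,w)}$ has rank
at least $2m+3$. It therefore has at least $m+2$ positive eigenvalues, or
at least $m+2$ negative ones. These two conditions define open sets
$\Gamma^+$ and $\Gamma^-$ which cover $\Gamma$. Since
$\tau(B,-w)=-\tau(B,w)$, we have $\Gamma^-=-\Gamma^+$, so neither is empty.
As $\Gamma$ is connected they share a vector $w_0$, and $\tau(B,w_0)$ is
balanced.

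Now we let $B$ move. Fix a rational vector $e \notin T_BX$. For vectors
$y \in T_AX$ and $z \in \C^{n+2}$ put
\[
\psi(y,z)=\tau\bigl(C,\; \Phi(C,C,e)\,z-\Phi(C,C,z)\,e\bigr),
\qquad \text{where } C=\tau(A,y).
\]
The second argument lies in $T_CX$, and if $e \notin T_CX$ it runs through
all of $T_CX$ as $z$ varies. So $\psi$ is a polynomial map over $\Q$ from a
vector space to the affine cone over $X$. We regard it as a map to $X$
wherever it is non-zero. The Zariski closure of its image is irreducible,
and by Lemma~\ref{lem:param} it contains $X_C$ for every non-Eckardt
$C \in X_A^\circ$ with $e \notin T_CX$. These points $C$ form a Zariski
open subset of $X_A$ containing $B$, so by Lemma~\ref{lem:gauss} they give
infinitely many distinct divisors $X_C$. Thus $\psi$ is dominant.

The vector $\psi(B,w_0)$ is a non-zero multiple of $\tau(B,w_0)$. The real
pairs $(y,z)$ for which $\psi(y,z)$ is balanced therefore form a non-empty
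open set. This set is Zariski dense in the space of pairs, so it contains
an open ball on which the dominant map $\psi$ is a submersion to $X(\R)$.
Let $U$ be the image of the ball. It is open, and the images of the
rational pairs are dense in it.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:spread}
Let $A \in X(\Q)$ be non-Eckardt. If $\spn(A)$ meets a connected component
of $X(\R)$, then it contains all the rational points of that component.
\end{lem}
\begin{proof}
Write $S=\spn(A)$, and let $\overline{S}$ be its closure in $X(\R)$. We
show that every $P \in \overline{S}$ has an open neighbourhood $V$ such
that $V \cap X(\Q)$ is dense in $V$ and contained in $S$. It follows that
$\overline{S}$ is open as well as closed, and that
$\overline{S} \cap X(\Q)=S$, which proves the lemma.

Take $U$ as in Proposition~\ref{prop:open}. The set $U \cap X(\Q)$ is
Zariski dense in $X$, and it lies in $S$ by Proposition~\ref{prop:reach}.
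Since $X$ lies in no hyperplane or quadric, we can choose
$D \in U \cap X(\Q)$ with $\Phi(P,P,D) \ne 0$ and $q_P(D) \ne 0$. By
\eqref{eqn:expand}, the line through $P$ and $D$ meets $X$ in three
distinct points $P$, $D$ and $R=\iota_D(P)$. As $\iota_D$ is continuous and
maps $S \setminus T_DX$ into $S$, we have $R \in \overline{S}$. Moreover
$P \notin T_RX$ and $\iota_R(P)=D \in U$. By \eqref{eqn:iota} and
continuity, any $Q \in S$ close enough to $R$ satisfies $P \notin T_QX$ and
$\iota_Q(P) \in U$. Fix such a $Q$, and put
\[
V=\iota_Q(U \setminus T_QX).
\]
The involution $\iota_Q$ is a homeomorphism of $X(\R) \setminus T_QX$ which
preserves both rationality and membership of $S$. So $V$ is a neighbourhood
of $P$ of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the component given by Lemma~\ref{lem:odd}. If
$X(\Q) \subseteq K$, choose any non-Eckardt $A \in X(\Q)$ by
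Lemma~\ref{lem:gauss}(iv). Then $\spn(A)=X(\Q)$ by Lemma~\ref{lem:spread}.

Otherwise choose $A \in X(\Q) \setminus K$. Every real line through $A$
meets $K$, and so, being connected, cannot lie in $X$. In particular, a
rational line through $A$ in $T_AX$ cuts $X$ in $2A+B$ with
$B \in K \cap X(\Q)$. By \eqref{eqn:expand} we have $q_A(B) \ne 0$, so $A$
is non-Eckardt. As $B \in \spn(A)$, Lemma~\ref{lem:spread} gives
$K \cap X(\Q) \subseteq \spn(A)$. Finally let $P \ne A$ be a rational point
outside $K$. The line through $A$ and $P$ meets $K$, so it cuts $X$ in
$A+P+R$ with $R \in K \cap X(\Q)$. Hence $P \in \spn(A)$.
\end{proof}

\end{document}
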